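\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{\bf A closed form for the Beck PBW basis\\ in the $q$-shuffle algebra,\\ for every affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U^+_q$ denote the positive part of a quantized enveloping algebra of affine type. For $\widehat{\mathfrak{sl}}_2$, Terwilliger expressed the Beck PBW basis for $U^+_q$ in terms of Catalan words in a $q$-shuffle algebra. We extend his theorem to every affine type, untwisted or twisted. Each real or imaginary root vector is written as a sum over generalized Catalan words, whose coefficients are read off from an explicit product. The formula for the real root vectors holds in every symmetrizable Kac--Moody type. For the two end nodes of $\widehat{\mathfrak{sl}}_{\ell+1}$ we factor the coefficients into $q$-integers, and we extend an exponential formula of Ruan to all $\ell$. We show that such a factorization fails for the middle node of $\widehat{\mathfrak{sl}}_4$.
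\end{abstract}

\section{Introduction}
The positive part $U^+_q$ of a quantized enveloping algebra of affine type has generators $E_0,\ldots,E_\ell$, subject to the $q$-Serre relations. Rosso \cite{rosso} constructed an embedding $\natural$ of $U_q^+$ into a $q$-shuffle algebra $\mathbb V$, which has a basis consisting of the words in some letters $x_0,\ldots,x_\ell$. PBW bases for $U^+_q$ were obtained by Damiani \cite{dam93} for $\widehat{\mathfrak{sl}}_2$, by Beck \cite{beck,beck2} for the untwisted types, and by Damiani \cite{dam00} for the twisted types. The Beck PBW basis consists of real root vectors $E_\beta$ and imaginary root vectors $E_{n\delta,i}$. The former are defined by iterating braid operators, and the latter by taking a logarithm. Our goal is to give their $\natural$-images without any recursion.

For $\widehat{\mathfrak{sl}}_2$ this was done by Terwilliger. Write $x=x_0$ and $y=x_1$, and view these letters as up and down steps of a lattice path. A word is Catalan whenever its path starts and ends at level $0$ and never goes below it. Let $C_n$ be the sum of the Catalan words of length $2n$, each weighted by the product of $[1+e]_q$ over the levels $e$ of its vertices. In \cite{catalan} the real root vectors are shown to map to multiples of $xC_n$ and $C_ny$. The main theorem of \cite{ter} states that
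\begin{align}\label{eq:ter}
\natural(E_{n\delta,1})=\frac{[2n]_q}{n}\,q^{-2n}(q-q^{-1})^{2n-1}\,xC_{n-1}y .
\end{align}
Ruan \cite{ruan} later expanded $\exp\bigl(\sum_n [sn]_q\,xC_{n-1}y\,t^n/n\bigr)$ in Catalan words for every integer $s$. Zhong and Hu \cite{zh} found Catalan formulas for the superalgebra of type $C(2)^{(2)}$. All of these results concern two letters. In higher rank, Leclerc \cite{leclerc} computed root vectors in $\mathbb V$ for finite types. In affine types the real root vectors are, up to scalars, the characters of the cuspidal modules for KLR algebras. Kleshchev \cite{klesh} described these modules inductively, and in type $A^{(1)}_\ell$ Muth \cite{muth} described them by tableaux. We are not aware of an earlier closed form that covers all affine types.

Our formula is as follows. Define
\begin{align}\label{eq:kappa}
\kappa_{ij}(z)=
\begin{cases}
(1-q^{d_i}z^{d_i})(1-q^{-d_i}z^{d_i}) & \text{if } i=j,\\
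\bigl(1+z^{-(\alpha_i,\alpha_j)}\bigr)^{-1} & \text{if } (\alpha_i,\alpha_j)<0,\\
1 & \text{if } (\alpha_i,\alpha_j)=0,
\end{cases}
\end{align}
where the $\alpha_i$ are the simple roots and $d_i=(\alpha_i,\alpha_i)/2$. Fix a weight $\mu$. To a prefix of weight $\gamma$ in a word we assign the height $(\mu,\gamma)-(\gamma,\gamma)/2$. We call the word $x_{j_1}\cdots x_{j_N}$ {\it $\mu$-Catalan} whenever its successive heights $h_1,\ldots,h_N$ are nonnegative and $h_N=0$. We weight this word by the coefficient of
\begin{align*}
\prod_{a=1}^{N-1}(z_{a+1}/z_a)^{h_a}\qquad\text{in}\qquad \prod_{1\le a<b\le N}\kappa_{j_aj_b}(q^{-1}z_b/z_a).
\end{align*}
Our main result is Theorem \ref{thm:main}. It shows that $\natural(E_\beta)$ is an explicit scalar times the weighted sum of the $\mu$-Catalan words of weight $\beta$, for an explicit $\mu$. Writing $C_{j,n}$ for the normalized sum attached to $\beta=n\delta-\alpha_j$, it also shows that
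\begin{align*}
\natural(E_{n\delta,i})=\eta(n\delta)\sum_{j}\frac{b_{ijn}}{q^{d_j}-q^{-d_j}}\,C_{j,n}x_j .
\end{align*}
The scalars $\eta(n\delta)$ and $b_{ijn}$ are given in \eqref{eq:eta} and Lemma \ref{lem:dr}. The proof uses a module built from vertex operators, and treats all types at once.

For $\widehat{\mathfrak{sl}}_{\ell+1}$ and $j\in\{1,\ell\}$ we show that every coefficient in $C_{j,n}$ is a product of $q$-integers. For $\ell=1$ this recovers \eqref{eq:ter}, and for $\ell=2$ it gives a product formula for all the imaginary root vectors. We also extend Ruan's exponential formula to every $\ell$. One might hope for a product formula in all types. We show that there is none: for $\widehat{\mathfrak{sl}}_4$, one of the coefficients in $C_{2,3}$ is $[2]_q(q^2+3+q^{-2})$. Our general coefficients are finite sums with signs, and we do not obtain a cancellation-free formula in all types.

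Sections 2--5 review root data, the algebra $U^+_q$, the Beck PBW basis, and the $q$-shuffle algebra. The Catalan elements are defined in Section 6, and the module is built in Section 7. The main result is proved in Section 8, and two consequences follow in Section 9. Section 10 is about $\widehat{\mathfrak{sl}}_{\ell+1}$. Appendix A contains examples.

\section{Preliminaries}
Let $\mathbb N=\{0,1,2,\ldots\}$. We work over $\mathbb F=\mathbb Q(q)$. The denominators in our formulas, and in the expressions for the root vectors in terms of the $E_i$, vanish only at $0$ and at roots of unity. So the formulas specialize to any nonzero $q$ in a field of characteristic zero that is not a root of unity, which is the setting of \cite{ter}. For $n\in\mathbb Z$ put $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, and for $n\in\mathbb N$ put $[n]^!_q=[1]_q\cdots[n]_q$. We write $[z^n]f$ for the coefficient of $z^n$ in a series $f$.

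Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Let $d_i$ be relatively prime positive integers with $d_ia_{ij}=d_ja_{ji}$, and put $q_i=q^{d_i}$. Let $P$ be a weight lattice, with simple roots $\alpha_i$ and fundamental weights $\Lambda_i$. Let $W$ be the Weyl group, with simple reflections $s_i$. The invariant form on $P$ satisfies $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $(\Lambda_i,\alpha_j)=d_j\delta_{ij}$. For a real root $\beta$ and $\mu\in P$ define
\begin{align*}
q_\beta=q^{(\beta,\beta)/2},\qquad\qquad \langle\mu,\beta\rangle=2(\mu,\beta)/(\beta,\beta)\in\mathbb Z .
\end{align*}
For $\gamma=\sum_i c_i\alpha_i$ with all $c_i\in\mathbb N$, define
\begin{align}\label{eq:eta}
\eta(\gamma)=\prod_{i\in I}(1-q_i^{-2})^{c_i}.
\end{align}

\section{The algebra $U^+_q$}
\begin{definition}\rm (See \cite{lusztig}.) The algebra $U_q$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$. The relations state that the $K_i$ commute, that
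\begin{gather}
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\label{eq:KE}\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\label{eq:EF}\\
\sum_{p=0}^{1-a_{ij}}(-1)^pE_i^{(p)}E_jE_i^{(1-a_{ij}-p)}=0\qquad(i\ne j),\label{eq:serre}
\end{gather}
and that \eqref{eq:serre} holds with $F$ in place of $E$. Here $E_i^{(p)}=E_i^p/[p]^!_{q_i}$. Let $U^+_q$ be the subalgebra generated by the $E_i$. It is graded by giving $E_i$ the weight $\alpha_i$.
\end{definition}

Let $\sigma$ be the antiautomorphism of $U_q$ that fixes each $E_i,F_i$ and inverts each $K_i$. Let $\partial_i$ be the linear map on $U^+_q$ such that $\partial_i(1)=0$, $\partial_i(E_j)=\delta_{ij}$, and
\begin{align*}
\partial_i(yy')=y\,\partial_i(y')+q^{(\alpha_i,\gamma)}\partial_i(y)\,y'\qquad (y'\text{ of weight }\gamma).
\end{align*}
This is the map $r_i$ of \cite[1.2.13]{lusztig}. Its kernel is a subalgebra. By \cite[3.1.6]{lusztig},
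\begin{align}\label{eq:yF}
[y,F_i]=\frac{\partial_i(y)K_i-K_i^{-1}\,\sigma\partial_i\sigma(y)}{q_i-q_i^{-1}}\qquad (y\in U^+_q).
\end{align}
By the triangular decomposition of $U_q$, this commutator determines $\partial_i(y)$. The algebra $U^+_q$ carries a symmetric bilinear form such that $(1,1)=1$ and
\begin{align}\label{eq:form}
(y,y'E_i)=(1-q_i^{-2})^{-1}(\partial_i(y),y').
\end{align}
Let $T_i$ be the automorphism $T''_{i,1}$ of \cite[37.1.3]{lusztig}. It sends
\begin{align*}
E_i\mapsto -F_iK_i,\qquad E_j\mapsto\sum_{p=0}^{-a_{ij}}(-q_i)^{-p}E_i^{(-a_{ij}-p)}E_jE_i^{(p)}\quad(j\neq i).
\end{align*}
We will use the following facts.

\begin{lemma}\label{lem:L} {\rm (See \cite[5.2.2, 37.1.2, 37.2.4, 38.1, 38.2.1, 40.1.3]{lusztig}.)}
\begin{enumerate}
\item[\rm (i)] $T_i^{-1}=\sigma T_i\sigma$. If $s_{i_1}\cdots s_{i_k}$ is reduced, then $T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\in U^+_q$.
\item[\rm (ii)] $\ker\partial_i=U^+_q\cap T_i(U^+_q)$ and $U^+_q=\ker\partial_i+U^+_qE_i$.
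\item[\rm (iii)] If $y,y',T_i(y),T_i(y')$ lie in $U^+_q$, then $(T_i(y),T_i(y'))=(y,y')$.
\item[\rm (iv)] Each integrable $U_q$-module has a linear operator $T_i$ such that $T_i(yv)=T_i(y)T_i(v)$ for $y\in U_q$. If $F_iv=0$ and $K_iv=q_i^{-m}v$ with $m\in\mathbb N$, then $T_i(v)=E_i^{(m)}v$.
\end{enumerate}
\end{lemma}

\section{The Beck PBW basis}
In this section the type is affine. We follow \cite[Sections 1, 2]{dam15}; see also \cite{beck,beck2,bn,dam00}. Write $I=\{0,1,\ldots,\ell\}$ and $I_0=I\setminus\{0\}$. We use the standard numbering, reversed in type $A^{(2)}_{2\ell}$, so that the null root $\delta=\sum_i m_i\alpha_i$ has $m_0=1$. For $i\in I_0$, put $\tilde d_i=1$ if the type is untwisted or $A^{(2)}_{2\ell}$, and $\tilde d_i=d_i$ otherwise.

Each element of the extended affine Weyl group has the form $u\tau$, with $u\in W$ and $\tau$ a diagram automorphism. It gives an automorphism $T_{u\tau}=T_uT_\tau$ of $U_q$, where $T_\tau$ permutes the generators. For $i\in I_0$ this group contains a translation $\omega_i$ that fixes $\delta$ and sends $\alpha_j\mapsto\alpha_j-\delta_{ij}\tilde d_i\delta$ for $j\in I_0$. Concatenate reduced expressions for the $\omega_i$ to get a reduced expression $\omega_1\cdots\omega_\ell=s_{i_1}\cdots s_{i_L}\tau$. Define $i_k$ for all $k\in\mathbb Z$ by $i_{k+L}=\tau(i_k)$.

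\begin{definition}\label{def:real}\rm For $k\ge1$ define
\begin{align*}
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\quad
\mu_k=-s_{i_1}\cdots s_{i_k}\Lambda_{i_k},\quad
E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}).
\end{align*}
For $k\le0$ define
\begin{align*}
\beta_k=s_{i_0}\cdots s_{i_{k+1}}\alpha_{i_k},\quad
\mu_k=-s_{i_0}\cdots s_{i_k}\Lambda_{i_k},\quad
E_{\beta_k}=T^{-1}_{i_0}\cdots T^{-1}_{i_{k+1}}(E_{i_k}).
\end{align*}
\end{definition}

The $\beta_k$ are the positive real roots. They have the form $n\delta-\alpha$ for $k\geq1$ and $n\delta+\alpha$ for $k\le0$, where $\alpha$ is a nonzero element of $\sum_{i\in I_0}\mathbb N\alpha_i$. For $j\in I_0$ and a positive multiple $n$ of $\tilde d_j$, we have
\begin{align}\label{eq:transl}
E_{n\delta-\alpha_j}=T_{\omega}T_j^{-1}(E_j),\qquad\text{where }\omega=\omega_j^{n/\tilde d_j}.
\end{align}

\begin{definition}\rm For $i\in I_0$ and a positive multiple $n$ of $\tilde d_i$, put
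\begin{align*}
\psi_{i,n}=E_{n\delta-\alpha_i}E_i-q_i^{-2}E_iE_{n\delta-\alpha_i}.
\end{align*}
Define the elements $E_{n\delta,i}$ by the following identity, in which both sums are over these $n$:
\begin{align}\label{eq:exp}
\exp\Bigl((q_i-q_i^{-1})\sum_nE_{n\delta,i}t^n\Bigr)=1+(q_i-q_i^{-1})\sum_n\psi_{i,n}t^n .
\end{align}
\end{definition}

\begin{proposition}\label{prop:pbw} {\rm (See \cite{beck2,dam00} and \cite[Sections 1, 2]{dam15}.)} The elements $E_{n\delta,i}$ mutually commute. The ordered monomials in the root vectors form a basis of $U^+_q$, for the order
\begin{align*}
E_{\beta_0}<E_{\beta_{-1}}<\cdots<\{E_{n\delta,i}\}<\cdots<E_{\beta_2}<E_{\beta_1}
\end{align*}
and also for the reverse order.
\end{proposition}
We call this family of root vectors the {\it Beck PBW basis}. For $\widehat{\mathfrak{sl}}_2$, the elements $E_{n\delta,1}$ and $-\psi_{1,n}$ are denoted in \cite{ter} by $E^{\rm Beck}_{n\delta}$ and $E_{n\delta}$.

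\begin{lemma}\label{lem:dr} {\rm (See \cite[3.1, 3.7, 4.1]{dam15}.)} Let $i,j\in I_0$, and let $n$ be a positive multiple of $\tilde d_i$. Then $[E_{n\delta+\alpha_i},F_i]=K_i\psi_{i,n}$, and
\begin{align*}
[E_{n\delta,i},F_j]=\begin{cases}b_{ijn}K_jE_{n\delta-\alpha_j}&\text{if $\tilde d_j$ divides $n$},\\0&\text{otherwise}.\end{cases}
\end{align*}
Here, with $r=n/\max(\tilde d_i,\tilde d_j)$,
\begin{align*}
b_{iin}=\frac{[2r]_{q_i}}{r},\qquad\qquad b_{ijn}=(-1)^r\frac{[ra_{ij}]_{q_i}}{r}\quad(i\ne j),
\end{align*}
except that $b_{iin}=[2n]_q\bigl(q^{2n}-(-1)^n+q^{-2n}\bigr)/n$ if the type is $A^{(2)}_{2\ell}$ and $d_i=1$.
\end{lemma}
These are the Drinfeld relations $(XX)$ and $(HX^-)$ of \cite{dam15}, with the signs $o(i)$ of that paper absorbed into $b_{ijn}$. The braid operators of \cite{dam15} are conjugate to ours by the automorphism that negates all $E_i,F_i$. This does not affect the lemma.

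\begin{lemma}\label{lem:mu} Let $j\in I_0$, and let $n$ be a positive multiple of $\tilde d_j$. There is a reduced expression $u=s_{j_1}\cdots s_{j_p}$ with $j_1=0$ such that $E_{n\delta-\alpha_j}=T_{j_1}\cdots T_{j_{p-1}}(E_{j_p})$. Moreover the weight $\mu_{j,n}=-u\Lambda_{j_p}$ satisfies
\begin{align}\label{eq:mu}
(\mu_{j,n},\alpha_i)=\begin{cases}d_jnm_j^2&\text{if } i=0,\\ -d_j(nm_j+1)&\text{if } i=j,\\ 0&\text{otherwise}.\end{cases}
\end{align}
\end{lemma}
\begin{proof} In \eqref{eq:transl} write $\omega=u\tau$, and put $j'=\tau(j)$. Then $E_{n\delta-\alpha_j}=T_uT_{j'}^{-1}(E_{j'})$. The root $u\alpha_{j'}=\alpha_j-n\delta$ is negative, so $u$ has a reduced expression with $j_p=j'$. For $i\in I_0$ the root $u^{-1}\alpha_i=\tau\omega^{-1}\alpha_i$ is positive, so $j_1=0$.

The number $(\mu_{j,n},\alpha_i)=-(\Lambda_{j'},\tau\omega^{-1}\alpha_i)$ is $-d_j$ times the coefficient of $\alpha_j$ in $\omega^{-1}\alpha_i$. The map $\omega^{-1}$ sends $\alpha_0\mapsto\alpha_0-nm_j\delta$ and $\alpha_j\mapsto\alpha_j+n\delta$, and it fixes the other simple roots. This gives \eqref{eq:mu}.
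\end{proof}

\section{The $q$-shuffle algebra $\mathbb V$}
We return to an arbitrary symmetrizable type. Let $\mathbb V$ be the free algebra on the letters $x_i$ $(i\in I)$. Juxtaposition in $\mathbb V$ always denotes the free product. A word $w=x_{j_1}\cdots x_{j_N}$ has {\it weight} $\alpha_{j_1}+\cdots+\alpha_{j_N}$, and we put $E_w=E_{j_1}\cdots E_{j_N}$.

For words $w,w'$, the $q$-shuffle product $w\star w'$ is a sum over the interleavings of $w$ and $w'$. An interleaving receives a factor $q^{(\alpha_i,\alpha_j)}$ for each pair consisting of a letter $x_i$ from $w$ and an earlier letter $x_j$ from $w'$. By \cite{green,rosso} this product is associative, and there is an injective algebra homomorphism $\natural:U^+_q\to(\mathbb V,\star)$ that sends $E_i\mapsto x_i$. Let $v\mapsto v^{\rm rev}$ be the linear map on $\mathbb V$ that reverses each word.

\begin{lemma}\label{lem:nat} For $y\in U^+_q$ of weight $\gamma\ne0$,
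\begin{align*}
\natural(y)=\sum_{i\in I}\natural(\partial_iy)\,x_i=\eta(\gamma)\sum_w(y,E_w)\,w,\qquad\qquad \natural(\sigma y)=\natural(y)^{\rm rev},
\end{align*}
where $w$ ranges over the words of weight $\gamma$.
\end{lemma}
\begin{proof} Consider the linear map that deletes a final letter $x_i$ from a word, and kills the words not ending in $x_i$. With respect to $\star$ it obeys the same product rule as $\partial_i$. This gives the first equality. The second follows by induction, using \eqref{eq:form}. The third holds because reversal is an antiautomorphism for $\star$.
\end{proof}

\section{The Catalan words and Catalan elements}
\begin{definition}\rm Let $\mu\in P$, and let $w=x_{j_1}\cdots x_{j_N}$ be a word. For $0\le a\le N$ define
\begin{align*}
\gamma_a=\alpha_{j_1}+\cdots+\alpha_{j_a},\qquad\qquad h_a=(\mu,\gamma_a)-(\gamma_a,\gamma_a)/2 .
\end{align*}
We call the integers $h_a$ the {\it heights} of $w$. The word $w$ is {\it $\mu$-Catalan} whenever all $h_a\geq0$ and $h_N=0$.
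\end{definition}

Expand the functions \eqref{eq:kappa} as power series $\kappa_{ij}(z)=\sum_{n\in\mathbb N}\kappa_{ij}^{(n)}z^n$. Each $\kappa_{ij}^{(n)}$ is one of $0$, $1$, $-1$, $-[2]_{q_i}$. Note that $\kappa_{ij}=\kappa_{ji}$ is a series in $z^{d_i}$, and also in $z^{d_j}$.

\begin{definition}\label{def:chi}\rm With the above notation, assume that $h_N=0$. Define
\begin{align*}
\chi_\mu(w)=\sum\ \prod_{1\le a<b\le N}q^{-n_{ab}}\,\kappa_{j_aj_b}^{(n_{ab})},
\end{align*}
where the sum is over the arrays $(n_{ab})_{a<b}$ of natural numbers such that
\begin{align*}
\sum_{a\le p<b}n_{ab}=h_p\qquad(1\le p<N).
\end{align*}
\end{definition}
The sum is finite, and it is empty unless $w$ is $\mu$-Catalan. By construction, $\chi_\mu(w)$ is the coefficient of $\prod_p(z_{p+1}/z_p)^{h_p}$ in $\prod_{a<b}\kappa_{j_aj_b}(q^{-1}z_b/z_a)$.

Call $\mu$ {\it admissible} whenever $\mu=-u\Lambda_i$ for some $u\in W$ and $i\in I$. In this case define
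\begin{align*}
\varepsilon(\mu)=\prod_\gamma(-q_\gamma)^{\binom{\langle\mu,\gamma\rangle}{2}},
\end{align*}
where the product is over the positive real roots $\gamma$ with $(\mu,\gamma)>0$. There are finitely many such roots, since $u^{-1}$ makes each of them negative.

\begin{definition}\label{def:C}\rm Let $\mu$ be admissible, and let $\beta$ be a positive real root with $\langle\mu,\beta\rangle=1$. Then $\mu-\beta$ is the reflection of $\mu$ in $\beta$, so it is admissible. Define the {\it Catalan element}
\begin{align*}
C(\mu,\beta)=\frac{\varepsilon(\mu)}{\varepsilon(\mu-\beta)}\sum_w\chi_\mu(w)\,w,
\end{align*}
where the sum is over the $\mu$-Catalan words of weight $\beta$. In affine type, abbreviate
\begin{align*}
C_{j,n}=C(\mu_{j,n},\,n\delta-\alpha_j).
\end{align*}
\end{definition}
Every word of weight $\beta$ has $h_N=0$, and the coefficients of $C(\mu,\beta)$ lie in $\mathbb Z[q,q^{-1}]$. The definition involves $\mu$ only through the numbers $(\mu,\alpha_i)$. In particular $C_{j,n}$ is determined by \eqref{eq:mu}.

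\section{A $U_q$-module}
In this section we realize the scalars $\chi_\mu(w)$ as matrix coefficients. The construction is a variation on the vertex representations of Frenkel and Jing \cite{fj}, and on their Kac--Moody and twisted versions \cite{jing,cjkt}. We need only one coefficient of each vertex operator, and we verify the relations directly.

Let $\mathcal S$ be the polynomial algebra in variables $p_{i,n}$, where $i\in I$ and $n$ is a positive multiple of $d_i$. Give $p_{i,n}$ the degree $n$, and put $H_i(z)=1+\sum_np_{i,n}z^n$. Let $S_i(z)$ be the $\mathbb F[z^{-1}]$-algebra automorphism of $\mathcal S[z^{-1}]$ that sends
\begin{align*}
H_j(\zeta)\mapsto\kappa_{ij}(\zeta/z)H_j(\zeta)\qquad(j\in I),
\end{align*}
coefficientwise in $\zeta$. These automorphisms commute. For $f\in\mathcal S$, each of $S_i(z)^{\pm1}f$ is a polynomial in $z^{-d_i}$ with constant term $f$. Define
\begin{align*}
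X_i(z)f=H_i(z)\,S_i(qz)f,\qquad\qquad Y_i(z)f=H_i(qz)^{-1}S_i(z)^{-1}f .
\end{align*}
In each of these operators, the coefficient of $z^n$ raises the degree by $n$.

\begin{definition}\rm Let $M=\bigoplus_{\mu\in P}\mathcal Se^\mu$. For $f\in\mathcal S$ define
\begin{align*}
K_i(fe^\mu)&=q^{(\mu,\alpha_i)}fe^\mu,\\
E_i(fe^\mu)&=\bigl([z^{-(\mu,\alpha_i)-d_i}]X_i(z)f\bigr)e^{\mu+\alpha_i},\\
F_i(fe^\mu)&=\bigl([z^{(\mu,\alpha_i)-d_i}]Y_i(z)f\bigr)e^{\mu-\alpha_i}.
\end{align*}
\end{definition}

\begin{proposition} These operators make $M$ an integrable $U_q$-module.
\end{proposition}
\begin{proof} The relations \eqref{eq:KE} are clear. The operators $E_i,F_i$ preserve $\deg f+(\mu,\mu)/2$. Since $\deg f\ge0$ and $(\mu+n\alpha_i,\mu+n\alpha_i)\to\infty$ as $|n|\to\infty$, they are locally nilpotent.

Next we check \eqref{eq:EF}. Put
\begin{align*}
G(z,\zeta)=H_i(z)H_j(q\zeta)^{-1}S_i(qz)S_j(\zeta)^{-1}f .
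\end{align*}
The exponents of $z$ and $\zeta$ in $G$ are bounded below. We have
\begin{align*}
X_i(z)Y_j(\zeta)f=\kappa_{ij}(\zeta/z)^{-1}G,\qquad Y_j(\zeta)X_i(z)f=\kappa_{ij}(z/\zeta)^{-1}G .
\end{align*}
First assume that $i\ne j$. Put $m=-(\alpha_i,\alpha_j)$, $A=-(\mu,\alpha_i)-d_i$ and $B=(\mu,\alpha_j)-d_j$. The coefficients of $e^{\mu+\alpha_i-\alpha_j}$ in $E_iF_j(fe^\mu)$ and $F_jE_i(fe^\mu)$ are
\begin{align*}
[z^{A-m}\zeta^B]\,\kappa_{ij}(\zeta/z)^{-1}G,\qquad\qquad[z^A\zeta^{B-m}]\,\kappa_{ij}(z/\zeta)^{-1}G .
\end{align*}
If $m=0$ then both equal $[z^A\zeta^B]G$. If $m>0$ then both equal $[z^A\zeta^B](z^m+\zeta^m)G$.

Now assume that $i=j$, and put $k=\langle\mu,\alpha_i\rangle$. For $p\in\mathbb Z$ let $G_p$ be the coefficient of $(z/\zeta)^{d_ip}$ in $G$. Only finitely many $G_p$ are nonzero. Since $\kappa_{ii}(z)^{-1}=\sum_{n\ge1}[n]_{q_i}z^{d_i(n-1)}$, we get
\begin{align*}
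E_iF_i(fe^\mu)=\sum_{n\ge1}[n]_{q_i}G_{n-k}\,e^\mu,\qquad F_iE_i(fe^\mu)=\sum_{n\ge1}[n]_{q_i}G_{-n-k}\,e^\mu .
\end{align*}
The difference is $\sum_{p\in\mathbb Z}[p+k]_{q_i}G_p\,e^\mu$. The sums $\sum_pq_i^{p}G_p$ and $\sum_pq_i^{-p}G_p$ are the constant terms of
\begin{align*}
G(q\zeta,\zeta)=S_i(q^2\zeta)S_i(\zeta)^{-1}f,\qquad G(q^{-1}\zeta,\zeta)=H_i(q^{-1}\zeta)H_i(q\zeta)^{-1}f .
\end{align*}
Both constant terms equal $f$. So the difference is $[k]_{q_i}fe^\mu$, and \eqref{eq:EF} holds.

The $q$-Serre relations now follow from local nilpotence; compare \cite[Appendix B]{kmpy}. Let $R$ be the operator on the left of \eqref{eq:serre}. It is a standard consequence of \eqref{eq:KE} and \eqref{eq:EF} alone that $R$ commutes with $F_i$ \cite[Chapter 4]{jantzen}. Under $E_i,F_i,K_i^{\pm1}$ the space $M$ is a direct sum of finite-dimensional irreducible $U_{q_i}(\mathfrak{sl}_2)$-modules. Let $v$ be the highest vector of a summand, with $K_iv=q_i^kv$. Then $F_i^{k+1}Rv=RF_i^{k+1}v=0$. The vector $Rv$ has $\mathfrak{sl}_2$-weight $k+2-a_{ij}>k$, and $F_i^{k+1}$ is injective on that weight space. Hence $Rv=0$, so $R$ kills the summand. Therefore $R=0$. The same argument with lowest vectors gives the relations for the $F_i$.
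\end{proof}

\begin{lemma}\label{lem:coef} Let $\mu\in P$, and let $w$ be a word of length $N$ and weight $\gamma$ with $h_N=0$. Then $E_we^{\mu-\gamma}=\chi_\mu(w)e^\mu$.
\end{lemma}
\begin{proof} We have
\begin{align*}
X_{j_1}(z_1)\cdots X_{j_N}(z_N)1=\prod_{a<b}\kappa_{j_aj_b}(q^{-1}z_b/z_a)\prod_aH_{j_a}(z_a).
\end{align*}
The factor $E_{j_a}$ of $E_w$ acts on $\mathcal Se^{\mu-\gamma_a}$. So it extracts the power of $z_a$ with exponent $-(\mu-\gamma_a,\alpha_{j_a})-d_{j_a}=h_{a-1}-h_a$. Altogether we extract the coefficient of $\prod_p(z_{p+1}/z_p)^{h_p}$. This monomial has total degree zero, so each $H_{j_a}(z_a)$ contributes only its constant term.
\end{proof}

For admissible $\mu$ define $v_\mu=\varepsilon(\mu)^{-1}e^\mu$.

\begin{lemma}\label{lem:ext} Let $\nu$ be admissible, with $\langle\nu,\alpha_i\rangle=-m\le0$. Then
\begin{align*}
T_i(v_\nu)=E_i^{(m)}v_\nu=v_{s_i\nu},\qquad\qquad E_iv_{s_i\nu}=0 .
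\end{align*}
\end{lemma}
\begin{proof} The series $X_i(z)1$ and $Y_i(z)1$ have no negative powers of $z$. Therefore $E_iv_{s_i\nu}=0$ and $F_iv_\nu=0$. Lemma \ref{lem:L}(iv) now gives $T_i(v_\nu)=E_i^{(m)}v_\nu$.

With respect to $s_i\nu$, the word $x_i^m$ has heights $h_a=d_ia(m-a)$. Put $Z_a=z_a^{d_i}$. Then $\chi_{s_i\nu}(x_i^m)$ is the coefficient of $\prod_{a<b}Z_b/Z_a$ in $\prod_{a<b}(1-Z_b/Z_a)(1-q_i^{-2}Z_b/Z_a)$. This is $(-1)^{\binom m2}$ times the constant term of
\begin{align*}
\prod_{1\le a<b\le m}(1-Z_a/Z_b)(1-q_i^{-2}Z_b/Z_a).
\end{align*}
By the $q$-Dyson identity \cite{zb} with all exponents equal to $1$, the constant term is $\prod_{a=1}^m(1-q_i^{-2a})/(1-q_i^{-2})=q_i^{-\binom m2}[m]^!_{q_i}$. So by Lemma \ref{lem:coef},
\begin{align*}
E_i^{(m)}e^\nu=(-q_i)^{-\binom m2}e^{s_i\nu}.
\end{align*}
The reflection $s_i$ permutes the positive real roots other than $\alpha_i$. Hence $\varepsilon(s_i\nu)=(-q_i)^{\binom m2}\varepsilon(\nu)$, and the result follows.
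\end{proof}

\begin{corollary}\label{cor:pi} Let $\mu,\beta$ be as in Definition \ref{def:C}. There is a linear functional $\pi$ on the weight $\beta$ component of $U^+_q$ such that $y\,v_{\mu-\beta}=\pi(y)v_\mu$. Moreover $C(\mu,\beta)=\sum_w\pi(E_w)w$, where the sum is over all words of weight $\beta$.
\end{corollary}
\begin{proof} By Lemma \ref{lem:coef} and Definition \ref{def:C}.
\end{proof}

\section{The main result}
\begin{theorem}\label{thm:main} In every affine type, the map $\natural$ acts on the Beck PBW basis as follows:
\begin{align}
E_{\beta_k}&\mapsto\frac{\eta(\beta_k)}{1-q_{\beta_k}^{-2}}\,C(\mu_k,\beta_k)&&(k\ge1),\label{eq:m1}\\
E_{\beta_k}&\mapsto\frac{\eta(\beta_k)}{1-q_{\beta_k}^{-2}}\,C(\mu_k,\beta_k)^{\rm rev}&&(k\le0),\label{eq:m2}\\
E_{n\delta,i}&\mapsto\eta(n\delta)\sum_{j\in I_0,\ \tilde d_j\mid n}\frac{b_{ijn}}{q_j-q_j^{-1}}\,C_{j,n}x_j&&(i\in I_0,\ n\geq 1,\ \tilde d_i\mid n).\label{eq:m3}
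\end{align}
\end{theorem}

The proof has two ingredients. The first does not require affine type. It combines Section 7 with the known fact that a dual root vector is a quantum minor, for which see \cite{gls}. We prove that fact in the form that we need, in order to fix the scalar.

\begin{proposition}\label{prop:km} In any symmetrizable type, let $s_{i_1}\cdots s_{i_k}$ be any reduced expression. Put
\begin{align*}
\beta=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\quad\mu=-s_{i_1}\cdots s_{i_k}\Lambda_{i_k},\quad E=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}).
\end{align*}
Then $\natural(E)=\eta(\beta)(1-q_\beta^{-2})^{-1}C(\mu,\beta)$.
\end{proposition}
\begin{proof} Note that $\langle\mu,\beta\rangle=1$ and $\mu-\beta=-s_{i_1}\cdots s_{i_{k-1}}\Lambda_{i_k}$. By Lemma \ref{lem:nat} and Corollary \ref{cor:pi}, it suffices to show that
\begin{align}\label{eq:minor}
y\,v_{\mu-\beta}=(1-q_\beta^{-2})(E,y)\,v_\mu
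\end{align}
for all $y\in U^+_q$ of weight $\beta$. We use induction on $k$. For $k=1$, use Lemma \ref{lem:ext} and \eqref{eq:form}.

Assume that $k\ge2$, and put $i=i_1$. Let $\beta',\mu',E'$ be the data for $s_{i_2}\cdots s_{i_k}$. Since $s_{i_1}\cdots s_{i_k}$ and $s_{i_1}\cdots s_{i_{k-1}}$ are reduced, we have $\langle\mu',\alpha_i\rangle\le0$ and $\langle\mu'-\beta',\alpha_i\rangle\le0$. So by Lemma \ref{lem:ext},
\begin{align*}
T_i(v_{\mu'})=v_\mu,\qquad T_i(v_{\mu'-\beta'})=v_{\mu-\beta},\qquad E_iv_{\mu-\beta}=0 .
\end{align*}
Also $E=T_i(E')$ lies in $\ker\partial_i$, by Lemma \ref{lem:L}(i),(ii). Hence both sides of \eqref{eq:minor} vanish for $y\in U^+_qE_i$. By Lemma \ref{lem:L}(ii) we may now assume that $y=T_i(y')$, with $y'\in U^+_q$ of weight $\beta'$. By induction,
\begin{align*}
y\,v_{\mu-\beta}=T_i(y'v_{\mu'-\beta'})=(1-q_{\beta'}^{-2})(E',y')\,v_\mu .
\end{align*}
We have $q_{\beta'}=q_\beta$, and $(E',y')=(E,y)$ by Lemma \ref{lem:L}(iii). This proves \eqref{eq:minor}.
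\end{proof}

\begin{lemma}\label{lem:d0} In affine type, $\partial_0(E_{n\delta,i})=0$.
\end{lemma}
\begin{proof} Since $\ker\partial_0$ is a subalgebra, by \eqref{eq:exp} it suffices to show that it contains each $\psi_{i,n}$. Write $E_{n\delta-\alpha_i}$ as in Lemma \ref{lem:mu}. If $p\geq2$, then this element lies in $\ker\partial_0$ by Lemma \ref{lem:L}(i),(ii). So does $E_i$, and therefore so does $\psi_{i,n}$. If $p=1$ then $n\delta=\alpha_0+\alpha_i$, so the type is $A^{(1)}_1$ and $n=1$. In this case $\partial_0(E_0E_1-q^{-2}E_1E_0)=q^{-2}E_1-q^{-2}E_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] Line \eqref{eq:m1} is a case of Proposition \ref{prop:km}. For $k\le0$ we have $E_{\beta_k}=\sigma T_{i_0}\cdots T_{i_{k+1}}(E_{i_k})$ by Lemma \ref{lem:L}(i). So \eqref{eq:m2} follows from Proposition \ref{prop:km} and Lemma \ref{lem:nat}.

To get \eqref{eq:m3}, let $j\in I_0$ and compare Lemma \ref{lem:dr} with \eqref{eq:yF}. If $\tilde d_j\nmid n$ then $\partial_j(E_{n\delta,i})=0$. Otherwise $K_jE_{n\delta-\alpha_j}=q_j^{-2}E_{n\delta-\alpha_j}K_j$, so
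\begin{align*}
\partial_j(E_{n\delta,i})=b_{ijn}\,q_j^{-2}(q_j-q_j^{-1})E_{n\delta-\alpha_j}.
\end{align*}
By Lemma \ref{lem:mu} and Proposition \ref{prop:km},
\begin{align*}
\natural(E_{n\delta-\alpha_j})=\eta(n\delta)(1-q_j^{-2})^{-2}\,C_{j,n}.
\end{align*}
Substitute these equations and Lemma \ref{lem:d0} into the first equality of Lemma \ref{lem:nat}. The result is \eqref{eq:m3}.
\end{proof}

\section{Some consequences of the main result}
In this section the type is affine. First we show that the words in \eqref{eq:m3} obey a lattice path condition. Let $x_0$ be a step up by $m_j$, let $x_j$ be a step down by $1$, and let the other letters be level steps. By the next result, each word in $C_{j,n}x_j$ returns to its starting level only at its last step.

\begin{corollary}\label{cor:supp} Let $\gamma=\sum_ic_i\alpha_i$ be the weight of a nonempty prefix of a word that occurs in $C_{j,n}$. Then $m_jc_0>c_j$.
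\end{corollary}
\begin{proof} By \eqref{eq:mu}, the prefix has height
\begin{align*}
d_jnm_j(m_jc_0-c_j)-d_jc_j-(\gamma,\gamma)/2 .
\end{align*}
Either $(\gamma,\gamma)>0$, or $\gamma$ is a multiple of $\delta$ and $c_j>0$. So the height is negative unless $m_jc_0>c_j$.
\end{proof}

Next we give the elements $\psi_{i,n}$ in closed form, and extend \cite[Corollary 8.1]{ter}. Let $k\le0$ be such that $\beta_k=n\delta+\alpha_i$. In $C(\mu_k,\beta_k)^{\rm rev}$, keep the words that end in $x_i$ and delete that last letter. Call the result $D_{i,n}$.

\begin{corollary} We have $\natural(\psi_{i,n})=\eta(n\delta)(q_i-q_i^{-1})^{-1}D_{i,n}$. Moreover, with respect to the $q$-shuffle product,
\begin{align*}
\exp\Bigl(\sum_n\sum_{j\in I_0,\ \tilde d_j\mid n}\frac{q_i-q_i^{-1}}{q_j-q_j^{-1}}\,b_{ijn}\,C_{j,n}x_j\,t^n\Bigr)=1+\sum_nD_{i,n}t^n,
\end{align*}
where $n$ ranges over the positive multiples of $\tilde d_i$.
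\end{corollary}
\begin{proof} By Lemma \ref{lem:dr} and \eqref{eq:yF}, $\partial_i(E_{n\delta+\alpha_i})=(q_i-q_i^{-1})\psi_{i,n}$. The first assertion follows from this, Lemma \ref{lem:nat} and \eqref{eq:m2}. For the second, apply $\natural$ to \eqref{eq:exp}, use \eqref{eq:m3}, and replace $t$ by $t/\eta(\delta)$.
\end{proof}

\section{Product formulas for $\widehat{\mathfrak{sl}}_{\ell+1}$}
In this section the type is $A^{(1)}_\ell$ with $\ell\ge1$. We read $I$ modulo $\ell+1$. All of $d_i,\tilde d_i,m_i$ are equal to $1$. For a prefix of a word, $c_i$ denotes its number of letters $x_i$.

\begin{definition}\rm A word is {\it ballot} whenever $c_0\ge c_1\ge\cdots\ge c_\ell$ in each prefix. Let $B_n$ be the set of ballot words of weight $n\delta$. For any word $x_{j_1}\cdots x_{j_N}$ and $1\le a\le N$, put $e_a=c_{j_a-1}-c_{j_a}$, computed in the prefix of length $a-1$.
\end{definition}
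In a ballot word, $e_a\le0$ if $j_a=0$, and $e_a>0$ otherwise.

\begin{theorem}\label{thm:prod} For $n\ge1$ and $N=n(\ell+1)$,
\begin{align*}
C_{\ell,n}x_\ell=\sum_{w\in B_n}[\,|e_2|\,]_q\,[\,|e_3|\,]_q\cdots[\,|e_N|\,]_q\;w .
\end{align*}
The element $C_{1,n}x_1$ is obtained from this one by replacing each $x_i$ with $x_{-i}$.
\end{theorem}
For $\ell=1$ the sum is $xC_{n-1}y$, so \eqref{eq:m3} becomes \eqref{eq:ter}.

The proof uses the following scalars, which are matrix coefficients in a $q$-oscillator representation; compare \cite{hayashi}. For $s\in\mathbb Z$ define
\begin{align*}
\phi_s(w)=\prod_{a=1}^N[e_a+s\delta_{j_a,0}]_q .
\end{align*}
Think of boxes indexed by $I$. At the start, box $0$ holds $s$ balls and the others are empty. A letter $x_i$ moves a ball from box $i$ to box $i+1$. It contributes the factor $[m]_q$, where $m$ is the content of box $i$ before the move. Negative contents are allowed.

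\begin{proof}[Proof of Theorem \ref{thm:prod}] We first show that $E_w\mapsto\phi_s(w)$ respects the relations \eqref{eq:serre}. Fix $i\ne j$ and words $w',w''$, and put $g=1-a_{ij}$. Let $m,m'$ be the contents of boxes $i,j$ after reading $w'$. For $0\le p\le g$, the scalar $\phi_s(w'x_i^px_jx_i^{g-p}w'')$ is a factor independent of $p$ times
\begin{align*}
\begin{cases}
1&\text{if } a_{ij}=0,\\
[m'+p]_q&\text{if $\ell\geq2$ and $j=i+1$},\\
[m+1-p]_q&\text{if $\ell\geq2$ and $j=i-1$},\\
[m'+p]_q[m+1-p]_q&\text{if }\ell=1.
\end{cases}
\end{align*}
This is a linear combination of the functions $p\mapsto q^{pr}$ with $r\in\{1-g,3-g,\ldots,g-1\}$. For these $r$, the $q$-binomial theorem gives $\sum_p(-1)^pq^{pr}/([p]_q^![g-p]^!_q)=0$, as required.

For a nonempty word $w$, the ratio $\phi_s(w)/[s]_q$ is a Laurent polynomial in $q^s$. Its value at $q^s=1$ is
\begin{align*}
\phi(w)=\delta_{j_1,0}\prod_{a\ge2}[e_a]_q .
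\end{align*}
So $E_w\mapsto\phi(w)$ defines a linear functional $\phi$ on the component of $U^+_q$ of weight $\beta=n\delta-\alpha_\ell$. Let $\pi$ be the functional of Corollary \ref{cor:pi} for $\mu=\mu_{\ell,n}$. We compare $\phi$ and $\pi$.

Suppose that a word $w$ of weight $\beta$ has a nonempty prefix with $c_0\le c_\ell$. This prefix is proper. We have $\pi(E_w)=0$ by Corollary \ref{cor:supp}. We also have $\phi(w)=0$. Indeed, if $w$ is not ballot, then the first offending letter contributes $0$. If $w$ is ballot, then all $c_i$ are equal in the prefix, and the next letter contributes $0$.

Consequently $\phi$ and $\pi$ vanish on every monomial, ordered as in Proposition \ref{prop:pbw}, that involves an imaginary root vector or some $E_{\beta_k}$ with $k\le0$. In a remaining monomial the factors have weights $n'\delta-\alpha$, where the $\alpha$ add up to $\alpha_\ell$. So that monomial is $E_{n\delta-\alpha_\ell}$. Therefore $\phi$ and $\pi$ are linearly dependent.

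Take $w=x_0^nx_1^n\cdots x_{\ell-1}^nx_\ell^{n-1}$. Then $\phi(w)=(-1)^{n-1}[n-1]^!_q([n]^!_q)^\ell$. By \eqref{eq:mu}, applying $s_0,s_1,\ldots,s_\ell$ in turn to $\mu$ subtracts $n\alpha_0,\ldots,n\alpha_{\ell-1},(n-1)\alpha_\ell$. So Lemma \ref{lem:ext} gives $\pi(E_w)=[n-1]^!_q([n]^!_q)^\ell$. Hence $\pi=(-1)^{n-1}\phi$.

Every word in $B_n$ starts with $x_0$, has $n-1$ further letters $x_0$, and ends in $x_\ell$ with $e_N=1$. The formula follows. The last assertion holds because Definition \ref{def:C} is compatible with the diagram automorphism $i\mapsto-i$.
\end{proof}

For $\ell=1$ the next result is due to Ruan \cite{ruan}. The case $\ell=s=1$ is the formula for the alternating words in \cite[Proposition 9.11]{ter}.

\begin{theorem} For $s\in\mathbb Z$, the following holds with respect to the $q$-shuffle product:
\begin{align*}
\exp\Bigl(\sum_{n\ge1}(-1)^{n-1}\frac{[sn]_q}{n}\,C_{\ell,n}x_\ell\,t^n\Bigr)=\sum_{n\ge0}\sum_{w\in B_n}\phi_s(w)\,w\,t^n .
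\end{align*}
\end{theorem}
\begin{proof} Call the right-hand side $\Delta_s(t)$. Note that $\Delta_1(t)=\sum_n(x_0x_1\cdots x_\ell)^nt^n$. We first show that for $s\ge1$,
\begin{align}\label{eq:fus}
\Delta_s(t)=\Delta_1(q^{1-s}t)\star\Delta_1(q^{3-s}t)\star\cdots\star\Delta_1(q^{s-1}t).
\end{align}
Label the balls $1,\ldots,s$, one for each factor. On the right, the coefficient of a word of weight $n\delta$ is a sum over the ways to choose which ball each letter moves. Consider a move of ball $p$ by a letter $x_i$. Let $L_k$ (resp.\ $R_k$) be the number of balls in box $k$ with label less (resp.\ greater) than $p$. For a ball in box $k$, the letters that it has used so far have a weight $\gamma$ such that
\begin{align*}
(\gamma,\alpha_i)=\delta_{k,i+1}-\delta_{k,i}+(\delta_{i,0}-\delta_{i,\ell}).
\end{align*}
The terms in parentheses cancel overall, because ball $p$ uses $x_0$ and $x_\ell$ equally often. So we may assign to the move the factor $q^{R_{i+1}-R_i}$, with an extra factor $q^{2p-s-1}t$ if $i=\ell$.

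Order the boxes $0<1<\cdots<\ell$, and count the pairs of balls in which the smaller label lies in a strictly smaller box. The move changes this count by $L_i-R_{i+1}$, plus $s+1-2p$ if $i=\ell$. The count is zero at the start and at the end, so we may add these changes to the exponents of $q$. The move then has the factor $q^{L_i-R_i}$, with an extra factor $t$ if $i=\ell$. Summing $q^{L_i-R_i}$ over the $m$ balls in box $i$ gives $[m]_q$, and $m$ does not depend on the earlier choices. This proves \eqref{eq:fus}.

There is a unique series $\Phi(t)$ over $\mathbb V$ with constant term $1$ such that $\Phi(qt)=\Phi(q^{-1}t)\star\Delta_1(t)$. By \eqref{eq:fus},
\begin{align}\label{eq:Phi}
\Delta_s(t)=\Phi(q^{-s}t)^{-1}\star\Phi(q^st)
\end{align}
for $s\ge1$. The coefficients on each side are Laurent polynomials in $q^s$, so \eqref{eq:Phi} holds identically in $q^s$. Subtract $1$, divide by $[s]_q$, and set $q^s=1$. By Theorem \ref{thm:prod} this gives
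\begin{align*}
\sum_{n\ge1}(-1)^{n-1}C_{\ell,n}x_\ell\,t^n=(q-q^{-1})\,\Phi(t)^{-1}\star t\Phi'(t).
\end{align*}
The matrix $(b_{ijn})_{i,j\in I_0}$ has determinant $[n]_q^{\ell-1}[(\ell+1)n]_q/n^\ell\ne0$. So by \eqref{eq:m3} and Proposition \ref{prop:pbw}, the elements $C_{\ell,n}x_\ell$ commute under $\star$. Therefore
\begin{align*}
\Phi(t)=\exp\Bigl(\sum_{n\geq1}\frac{(-1)^{n-1}C_{\ell,n}x_\ell\,t^n}{n(q-q^{-1})}\Bigr).
\end{align*}
Substitute this into \eqref{eq:Phi} to finish the proof.
\end{proof}

Finally we show that the sum in Definition \ref{def:chi} does not always factor into $q$-integers.

\begin{proposition} In type $A^{(1)}_3$, the coefficient of
\begin{align*}
w=x_0x_3x_0x_1x_0x_1x_3x_2x_2x_1x_3
\end{align*}
in $C_{2,3}$ is $[2]_q(q^2+3+q^{-2})$. Consequently the coefficient of $wx_2$ in $\natural(E_{3\delta,2})$ is not a rational multiple of a product of integer powers of $q$, $q-q^{-1}$, and $q$-integers.
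\end{proposition}
\begin{proof} Let $\pi$ be the functional of Corollary \ref{cor:pi} for $\mu_{2,3}$ and $3\delta-\alpha_2$. A prefix has height $3c_0-4c_2-\frac12\sum_{i\in I}(c_i-c_{i+1})^2$. In particular $\pi$ vanishes on the right ideal $E_1U^+_q+E_3U^+_q$. Write $\equiv$ for congruence modulo this ideal. For $i\in\{1,3\}$ the relations \eqref{eq:serre} give
\begin{align*}
E_0E_iE_0&=E_0^{(2)}E_i+E_iE_0^{(2)}\equiv E_0^{(2)}E_i,\\
E_0^{(2)}E_iE_0&=[2]_qE_0^{(3)}E_i+E_iE_0^{(3)}\equiv[2]_qE_0^{(3)}E_i,\\
E_0^{(2)}E_i^{(2)}E_0&=E_0^{(2)}\bigl(E_iE_0E_i-E_0E_i^{(2)}\bigr)\equiv E_0^{(3)}E_i^{(2)}.
\end{align*}
Put $Z=E_2^2E_3E_1$. Since $[E_1,E_3]=[E_0,E_2]=0$, we obtain
\begin{align*}
E_w&\equiv E_0^{(2)}E_3\bigl(E_0E_1^{(2)}+E_1^{(2)}E_0\bigr)E_3Z\\
&=\bigl(E_0^{(2)}E_3E_0E_3E_1^{(2)}+E_0^{(2)}E_1^{(2)}E_0E_3^{(2)}+E_0^{(2)}E_1^{(2)}E_3^{(2)}E_0\bigr)Z\\
&\equiv([2]_q^2+1)E_0^{(3)}E_1^{(2)}E_3^{(2)}Z+E_0^{(2)}E_1^{(2)}E_3^{(2)}E_2^2E_0E_3E_1 .
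\end{align*}
The last term has a prefix of weight $2\delta$, so $\pi$ kills it.

Next apply the higher order $q$-Serre relation $\sum_{p=0}^3(-1)^pE_i^{(3-p)}E_2^{(2)}E_i^{(p)}=0$ of \cite[7.1.5]{lusztig}, first with $i=3$ and then with $i=1$. The terms with $p\ge2$ produce a prefix with $c_0=3$, $c_2=2$ and $c_i\le1$, which has negative height. Therefore
\begin{align*}
\pi\bigl(E_0^{(3)}E_1^{(2)}E_3^{(2)}Z\bigr)=[2]_q\,\pi\bigl(E_0^{(3)}E_3^{(3)}E_1^{(3)}E_2^{(2)}\bigr)=[2]_q,
\end{align*}
where the last step uses Lemma \ref{lem:ext}. So $\pi(E_w)=[2]_q([2]_q^2+1)$. The second assertion follows from \eqref{eq:m3}, since the zeros of $q^2+3+q^{-2}$ are not roots of unity.
\end{proof}

\section{Appendix A}
We illustrate Definition \ref{def:C} and Theorem \ref{thm:prod}. Array entries that are not mentioned are zero.

\begin{example}\rm Consider type $A^{(1)}_1$, with $\mu=\mu_{1,3}$ and $\beta=3\delta-\alpha_1$. The word $w=xxyxy$ has heights $2,2,1,1,0$. Two arrays contribute. Both have $n_{35}=1$. One has $n_{13}=2$, and the other has $n_{12}=n_{23}=2$. Thus
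\begin{align*}
\chi_\mu(w)=(-q^{-1}[2]_q)(-q^{-2}-q^{-4})=q^{-4}[2]_q^2 .
\end{align*}
We have $\varepsilon(\mu)=q^4$ and $\varepsilon(\mu-\beta)=1$. So $w$ has coefficient $[2]^2_q$ in $C_{1,3}$, as it does in $xC_2$.
\end{example}

\begin{example}\rm Consider type $A^{(2)}_2$, so that $d_0=4$, $d_1=1$ and $\delta=\alpha_0+2\alpha_1$. Take $\mu=\mu_{1,2}$ and $\beta=2\delta-\alpha_1$. The word $w=x_0x_1x_0x_1x_1$ has heights $4,2,2,2,0$. The contributing arrays have $n_{12}=4$ and $n_{24}=n_{45}=2-n_{25}$. Thus
\begin{align*}
\chi_\mu(w)=-q^{-4}\bigl(q^{-4}-q^{-3}[2]_q^3+q^{-2}\bigr)=q^{-7}[2]_q[3]_q .
\end{align*}
We have $\varepsilon(\mu)=q^7$ and $\varepsilon(\mu-\beta)=1$. There is one other $\mu$-Catalan word of weight $\beta$, and
\begin{align*}
C_{1,2}&=[2]_q[3]_q\bigl(x_0x_1x_0x_1x_1+[2]_{q^4}\,x_0x_0x_1x_1x_1\bigr),\\
\natural(E_{2\delta,1})&=\eta(2\delta)\,\frac{[4]_q(q^4-1+q^{-4})}{2(q-q^{-1})}\,C_{1,2}x_1 .
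\end{align*}
\end{example}

\begin{example}\rm In type $A^{(1)}_2$,
\begin{align*}
\natural(E_{n\delta,2})=\frac{(1-q^{-2})^{3n}}{n(q-q^{-1})}\Bigl([2n]_q\,C_{2,n}x_2-(-1)^n[n]_q\,C_{1,n}x_1\Bigr).
\end{align*}
We have $C_{2,1}x_2=x_0x_1x_2$ and
\begin{align*}
C_{2,2}x_2={}&x_0x_1x_0x_2x_1x_2+[2]_q\,x_0x_1x_0x_1x_2x_2\\
&+[2]_q\,x_0x_0x_1x_2x_1x_2+[2]_q^2\,x_0x_0x_1x_1x_2x_2 .
\end{align*}
\end{example}

\end{document}
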